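\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,anchorcolor=black,citecolor=black}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\rI{{\mathrm I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\contr}{contr}

\title[Rational points on sextic double solids]{Density of rational points\\ on special sextic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, we prove potential density of rational points on every smooth sextic double solid whose branch surface contains a line, a conic, or a nonparabolic curve of geometric genus at most one. If the line is defined over the ground field, then, outside one explicit family, no field extension is needed.
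\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero, with algebraic closure $\bar k$. Rational points on a variety over $k$ are called {\em potentially dense} if they become Zariski dense after a finite extension of $k$. The guiding problem was posed, for number fields, by Harris and Tschinkel \cite{HT}:

\begin{conj}
\label{conj:main}
Rational points are potentially dense on every smooth Fano variety over $k$.
\end{conj}

In dimension three, the results of \cite{HT,BT} leave a single family, the sextic double solids
$$
X=\{x_5^2=f(x_1,x_2,x_3,x_4)\}\subset\bP(1,1,1,1,3).
$$
These are double covers $\pi\colon X\to\bP^3$ branched in a smooth sextic surface $S=\{f=0\}$. The method of \cite{BT} requires an elliptic fibration, and no birational model of $X$ carries one \cite{CP}. For singular $S$ more is known, see \cite{CP} and \cite{Mas}.

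Recently, Cheltsov and Tschinkel \cite{CT} found a way around this difficulty: the lines tangent to $S$ at the points of a curve $C\subset S$ define an elliptic threefold that dominates $X$. They deduced potential density under three assumptions:
\begin{enumerate}
\item $C$ has geometric genus at most one;
\item at some smooth point $p\in C$, the section of $S$ by its tangent plane $T_p$ has a node;
\item some line meets $S$ with multiplicity exactly $3$ at this point $p$, and transversally at three more points.
\end{enumerate}
Sextics containing a line form a closed subvariety of codimension $3$ in the $68$-dimensional moduli space of smooth sextics. The assumptions hold on a dense open subset of it, and this gives the main theorem of \cite{CT}.

In this paper we treat the whole closed subvariety. More generally, we remove (3) for all curves, and we remove (2) for lines and conics. The role of (3) is to ensure that two natural sections of the elliptic fibration differ by a point of infinite order. This conclusion can really fail, and we determine exactly when it does.

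Call a line $L\subset S$ {\em dihedral} if, in suitable coordinates over $\bar k$, we have $L=\{x_1=x_2=0\}$ and
\begin{equation}
\label{eqn:dih}
f=x_1x_3^5+x_2x_4^5+a_2\,x_3^2x_4^2+b_4\,x_3x_4+c_6,
\end{equation}
where $a_2,b_4,c_6$ are forms in $x_1,x_2$ of degrees $2,4,6$. There are $15$ coefficients and a two-dimensional torus of rescalings. So these sextics depend on at most $13$ moduli, out of the $65$ moduli of sextics with a line.

A point $p\in S$ is {\em parabolic} if the second fundamental form at $p$ is degenerate, and {\em flat} if this form is zero. A curve is {\em parabolic} if all of its points are, i.e., if (2) fails.

\begin{theo}
\label{thm:main}
Let $X$ be a smooth sextic double solid over $k$, with branch surface $S$.
\begin{itemize}
\item[(a)] Rational points on $X$ are potentially dense if $S_{\bar k}$ contains an integral curve $C$ of geometric genus $g\le 1$ such that
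\begin{itemize}
\item[$\bullet$] $C$ is a line or a conic, or
\item[$\bullet$] $C$ is not parabolic, or
\item[$\bullet$] at most $4-4g$ points of the normalization of $C$ map to flat points of $S$.
\end{itemize}
\item[(b)] If $S$ contains a line that is defined over $k$ and is not dihedral, then $X(k)$ is Zariski dense.
\end{itemize}
\end{theo}

In particular, if $S$ has no flat points, then (1) alone suffices. For lines satisfying (3), part (b) is implicit in the argument of \cite{CT}, where it is recorded for one example over $\bQ$.

\begin{exam}
Let $X$ be smooth and given by
$$
x_5^2=x_1x_3^5+x_2x_4^5+x_3\,g_5(x_1,x_2)+x_4\,h_5(x_1,x_2)+c_6(x_1,x_2),
$$
with forms of the indicated degrees. At a general point of the line $L=\{x_1=x_2=0\}$, the only other line with contact at least $3$ has contact at least $5$. Thus (3) fails along $L$. Nevertheless, rational points on $X$ are potentially dense. If $g_5$ or $h_5$ is nonzero, then $L$ is not dihedral, and $X(k)$ itself is dense.
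\end{exam}

We do not prove Conjecture~\ref{conj:main} for a general sextic double solid, and we do not lower the codimension $3$. What remains open is described in Remark~\ref{rema:open}.

The proof has three steps. In Section~\ref{sect:tangent}, we show that if the two sections differ by torsion, then the tangent plane sections along $C$ are symmetric about their points of tangency. In Section~\ref{sect:residues}, a residue computation rules this out unless $C$ is a line. In Section~\ref{sect:pentagons}, we show that such a line is dihedral, and we find a different source of rational points for dihedral lines.

The elliptic threefold that we use is the one constructed in \cite{CT}. The idea of studying the torsion case through singular fibers comes from the treatment of lines on quartic surfaces in \cite{HT}. Dihedral lines are instances of Segre's lines of the second kind; for analogous normal forms in degrees $4$ and $5$, see \cite{RS4,RS5}.

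\section{Tangent lines}
\label{sect:tangent}

In geometric arguments we work over $\bar k$, which we may replace by $\bC$. The Gauss map $p\mapsto T_p$ is given by quintics without common zeros on $S$, so it is finite. Hence all plane sections of $S$ are reduced. In coordinates $[y:u:v]$ on $T_p$ with $p=[1:0:0]$, the curve $D_p=S\cap T_p$ has an equation
$$
F_2y^4+F_3y^3+F_4y^2+F_5y+F_6=0,
$$
where $F_i$ is a form of degree $i$ in $u,v$. Here $F_2$ is the second fundamental form, which is, up to a scalar, the differential of the Gauss map. It follows that $S$ has finitely many flat points. It also contains only finitely many lines.

Fix an integral curve $C\subset S$ of degree $d$, whose normalization $\tilde C$ has genus $g\le 1$. A dot denotes the derivative with respect to a local parameter $t$ on $\tilde C$. The Gauss map is not constant on $C$, so
\begin{equation}
\label{eqn:ker}
\dot p\notin\ker F_2\qquad\text{for general }p\in C.
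\end{equation}
In particular, a line is never parabolic, since it satisfies $F_2(\dot p)=0$.

We recall the construction of \cite{CT}. Put
$$
W=\{(p,x)\in\tilde C\times X : \pi(x)\in T_p\},
$$
and let $B$ be the surface of pairs $(p,\ell)$, where $p\in\tilde C$ and $\ell\subset T_p$ is a line through $p$. The threefold $W$ dominates $X$. Joining $p$ to $\pi(x)$ defines a map $W\dashrightarrow B$, whose generic fiber is the genus one curve
\begin{equation}
\label{eqn:fiber}
w^2=F_2y^4+F_3y^3+F_4y^2+F_5y+F_6.
\end{equation}
Its two points $P_+,P_-$ with $y=\infty$ are defined over a component $M$ of the double cover $w^2=F_2$ of $B$. Our main geometric result is the following.

\begin{theo}
\label{thm:torsion}
The class $P_+-P_-$ has finite order if and only if $C$ is a dihedral line.
\end{theo}

It will follow from Propositions~\ref{prop:sym}, \ref{prop:line} and \ref{prop:dih}. The link with rational points is the standard propagation argument, cf.\ \cite{BT}.

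\begin{lemm}
\label{lemm:prop}
Assume that $W\dashrightarrow B$ is defined over $k$. Let $M'$ be a geometrically integral variety with $M'(k)$ dense. Let $P,P'\colon M'\dashrightarrow W$ be maps over $k$ that induce the same dominant map to $B$. If $P-P'$ has infinite order, then $W(k)$ and $X(k)$ are Zariski dense.
\end{lemm}

\begin{proof}
For each integer $n$, the point of the generic fiber that is linearly equivalent to $P+n(P-P')$ defines a map $M'\dashrightarrow W$ over $k$. Its image lies in the closure of $W(k)$. So this closure meets the geometric generic fiber in an infinite set.
\end{proof}

The expression $\mathfrak q=F_2(\dot p)\,dt^2$ is a global section of $\Omega_{\tilde C}^{\otimes 2}\otimes\cO(6)$, a line bundle of degree $6d+4g-4$. Lift $p(t)$ to $\bC^4$ and differentiate $f(p(t))=0$ twice. This shows that $\mathfrak q$ vanishes exactly where $\ddot p\in T_p$.

\begin{lemm}
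\label{lemm:q}
If $d\ge 2$, then $\mathfrak q\ne 0$.
\end{lemm}

\begin{proof}
Otherwise, the Gauss map on $\tilde C$ is given by $p\wedge\dot p\wedge\ddot p$, which is not identically zero, as $C$ is not a line. Its coordinates are sections of $\Omega_{\tilde C}^{\otimes3}\otimes\cO(3)$. Thus $5d\le 3d+6g-6$, which is absurd.
\end{proof}

\begin{lemm}
\label{lemm:sing}
Let $p\in C$ be general, and let $\ell_p\subset T_p$ be the line through $p$ whose direction is $F_2$-orthogonal to $\dot p$.
\begin{itemize}
\item[(i)] All singular points of $D_p$ are double points and lie on $\ell_p$. At a singular point that is not a node, the tangent cone is $2\ell_p$.
\item[(ii)] If $F_2=z^2$ for a linear form $z$ dividing $F_3$, then $z^2$ divides $F_3$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $h_t$ be an equation of $T_{p(t)}$. The singular points of $D_p$ form a fiber of the Gauss map. Since $p$ is general, none of them is flat, and each moves in an analytic arc $q(t)\subset S$ with $T_{q(t)}=T_{p(t)}$. Differentiating $h_t(q(t))=0$ and using $h(\dot q)=0$, we get $\dot h(q)=0$. So all of them lie on the line $\{h=\dot h=0\}$. At each $q$, this line is orthogonal to $\dot q$ for the second fundamental form. Therefore it equals $\ell_p$, and it is the kernel of the form at $q$ if the form is degenerate. This proves (i).

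For (ii), write $S$ near $p$ as the graph of a function $\phi=z^2+\phi_3+\cdots$ of $z$ and $v$. Then $\phi_3\equiv F_3\equiv\beta zv^2$ modulo $z^2$, for some constant $\beta$. The linear part of $\phi_{zz}\phi_{vv}-\phi_{zv}^2$ is $4\beta z$. It vanishes on $\dot p$, since $C$ is parabolic. By \eqref{eqn:ker} we have $z(\dot p)\ne0$, so $\beta=0$.
\end{proof}

We say that $D_p$ is {\em symmetric} if its equation can be written as
\begin{equation}
\label{eqn:sym}
H_2\,(y+\lambda)^4+H_4\,(y+\lambda)^2+H_6=0,
\end{equation}
where $\lambda$ is a linear form and $H_i$ is a form of degree $i$ in $u,v$. Then $H_2=F_2$ and $F_3=4\lambda F_2$. Changing the sign of $y+\lambda$ gives an involution of $T_p$ that preserves $D_p$ and acts nontrivially on every line through $p$. Its {\em axis} $\{y+\lambda=0\}$ does not depend on the coordinates: it meets a general line $\ell\ni p$ in the barycenter of the four points of $D_p$ on the affine line $\ell\setminus\{p\}$.

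\begin{prop}
\label{prop:sym}
The class $P_+-P_-$ has finite order if and only if $D_p$ is symmetric for general $p\in C$. In that case, the order is $2$.
\end{prop}

\begin{proof}
Fix a general $p\in C$. Let $Y'$ be the double cover of the blowup of $T_p$ at $p$, branched in the strict transform of $D_p$. By Lemma~\ref{lemm:sing}(i), its minimal resolution $Y$ is a K3 surface. The lines through $p$ define a genus one fibration $Y\to\bP^1$, whose singular fibers we now describe.

Over a line $\ell\ne\ell_p$, the surface $Y'$ is smooth and the quartic in \eqref{eqn:fiber} is nonzero. So the fiber has type $\rI_0$, $\rI_1$, $\rI_2$, $\mathrm{II}$ or $\mathrm{III}$.

If $C$ is a line, then $\ell_p=C$. The residual quintic meets $C$ in a general fiber of the Gauss map on $C$, that is, in five distinct points. So the fiber over $\ell_p$ has type $\rI_0^*$.

If $C$ is not a line, then $\ell_p\not\subset S$. We claim that the fiber over $\ell_p$ is additive or has type $\rI_m$ with $m\le 4$. Indeed, if it has type $\rI_m$, then the fiber of $Y'$ is at worst nodal. So the quartic has at most two multiple roots, and they are double. By Lemma~\ref{lemm:sing}(i), a double root away from $p$ is a smooth point or a node of $D_p$. Over $p$, the strict transform of $D_p$ is smooth if $p$ is a node. Otherwise, a double root over $p$ means that $F_2=z^2$, with $z\mid F_3$ and $z\nmid F_4$. Then $p$ is a tacnode by Lemma~\ref{lemm:sing}(ii), and the strict transform has a node. In all cases, $Y'$ has at worst an $\mathsf A_1$ singularity over each double root, and the claim follows.

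Let $M_p\to\bP^1$ be a component of the cover $w^2=F_2$. Let $\cE\to M_p$ be the relatively minimal model of the pullback of $Y$, with zero section $P_-$. If $C$ is parabolic, then $\cE=Y$. Otherwise, $M_p\to\bP^1$ is a double cover branched at the two roots of $F_2$. By Lemma~\ref{lemm:q}, the line $\ell_p$ is one of these roots only if $C$ is a line. At a branch point, the types $\rI_0,\rI_1,\rI_2,\mathrm{II},\mathrm{III},\rI_0^*$ become $\rI_0,\rI_2,\rI_4,\mathrm{IV},\rI_0^*,\rI_0$, respectively.

Suppose that $R=2P_+$ is a nonzero torsion section of $\cE$. Shioda's height formula \cite[Theorem~8.6]{Shioda} gives
$$
2\chi(\cO_{\cE})\le 2\chi(\cO_{\cE})+2(R\cdot P_-)=\sum_{b\in M_p}\contr_b(R).
$$
The local term is zero if $R$ meets the identity component. Otherwise, it is $i(m-i)/m$ for the $i$-th component of $\rI_m$. It is $\frac12,\frac23,\frac43,\frac32$ for $\mathrm{III},\mathrm{IV},\mathrm{IV}^*,\mathrm{III}^*$, and it is $1$ for the near component of $\rI_m^*$.

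Since $R$ is divisible by $2$, it meets the identity component in the types $\rI_1,\rI_2,\mathrm{II},\mathrm{III},\mathrm{III}^*$, and it does not meet a far component of $\rI_m^*$. So every fiber of $\cE$ contributes at most $\frac43$. Only the fibers over $\ell_p$ and over the branch points can contribute at all. Computing $\chi(\cO_\cE)$ from Euler numbers, we find:

\medskip
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
Curve $C$&$2\chi(\cO_\cE)$&Bound for $\sum\contr_b(R)$\\
\hline\hline
Parabolic&$4$&$4/3$\\
\hline
Line&$6$&$4/3$\\
\hline
Nonparabolic, $d\ge2$&$8$&$16/3$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
This is a contradiction. Hence, if $P_+-P_-$ has finite order, the order is $2$.

Put $\lambda=F_3/(4F_2)$ and $y_0=y+\lambda$. Then \eqref{eqn:fiber} becomes
$$
w^2=F_2y_0^4+H_4y_0^2+H_5y_0+H_6,
$$
where $8F_2^2H_5=F_3^3-4F_2F_3F_4+8F_2^2F_5$. The space $H^0(2P_--P_+)$ is spanned by the function
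$$
w-\sqrt{F_2}\,\Bigl(y_0^2+\frac{H_4}{2F_2}\Bigr),
$$
which equals $H_5/(2\sqrt{F_2}\,y_0)+O(y_0^{-2})$ near $P_+$. Thus $2P_+\sim 2P_-$ if and only if $H_5=0$. In that case $F_2$ divides $F_3^3$. It follows that $F_2$ divides $F_3$: this is clear if $F_2$ is squarefree, and is Lemma~\ref{lemm:sing}(ii) otherwise. So $\lambda$ is a linear form, and we obtain \eqref{eqn:sym}. Conversely, \eqref{eqn:sym} implies $H_5=0$.
\end{proof}

\section{Residues}
\label{sect:residues}

We now show that symmetric sections can occur all along $C$ only if $C$ is a line. The axes define a meromorphic connection on $\cO_{\tilde C}(1)$, and we compare its residues with the zeros of $\mathfrak q$. The following observation will be used twice.

\begin{lemm}
\label{lemm:parity}
Let $\Phi(z,v)=\sum_{i=2,4,6}H_i\,(1+\lambda)^{6-i}$, where $H_i$ is a form of degree $i$ and $\lambda=\lambda_1z+\lambda_2v$. Suppose that $\Phi(0,v)=Av^m+O(v^{m+1})$, with $A\neq0$. Then $m\in\{2,4,6\}$. If, moreover, $\Phi_z(0,v)=O(v^m)$, then
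$$
\Phi_z(0,v)=(6-m)\lambda_1Av^m+O(v^{m+1}).
$$
\end{lemm}

\begin{proof}
The number $m$ is the least $i$ with $H_i(0,v)\ne0$. On $z=0$ we have
$$
\Phi_z=\lambda_1\sum_i(6-i)H_i\,(1+\lambda_2v)^{5-i}+\sum_i(\partial_zH_i)(1+\lambda_2v)^{6-i}.
$$
The first term is $(6-m)\lambda_1Av^m+O(v^{m+1})$. The second is zero or has odd order in $v$. Being $O(v^m)$, it is $O(v^{m+1})$.
\end{proof}

\begin{prop}
\label{prop:line}
If $D_p$ is symmetric for general $p\in C$, then $C$ is a line.
\end{prop}

\begin{proof}
Assume that $d\ge2$, so that $\mathfrak q\ne0$.

\smallskip
\noindent{\em Step 1: the sum of the residues.}
Let $x$ be a linear form on $\bC^4$ that does not vanish on all of $C$, and lift $p(t)$ so that $x(p)=1$. Let $y_0$ be an equation of the axis in $T_p$. Then
$$
\eta_x=\frac{y_0(\dot p)}{y_0(p)}\,dt
$$
is a rational $1$-form on $\tilde C$. It equals $\lambda(\dot p)\,dt$ if we take $y=x$ in \eqref{eqn:sym}. For another linear form $x'$, we have $\eta_{x'}=\eta_x+d\log(x/x')$.

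For $o\in\tilde C$, put $\rho_o=\res_o\eta_x$, where $x$ is any linear form with $x(o)\ne0$. For arbitrary $x$, we then have $\rho_o=\res_o\eta_x+\ord_o(x)$. The residue theorem gives $\sum_o\rho_o=d$. We will show that $\rho_o\in\bQ$ and that
\begin{equation}
\label{eqn:local}
6\rho_o\le\tfrac34\ord_o\mathfrak q\qquad\text{for all } o\in\tilde C.
\end{equation}
Summing over $o$, we get $6d\le\frac34(6d+4g-4)$, which is impossible for $g\le1$.

\smallskip
\noindent{\em Step 2: a differential equation.}
Fix $o$, and write $\rho=\rho_o$. Choose affine coordinates $X_1,X_2,X_3$, centered at the image of $o$, in which $S$ is locally a graph $X_3=\phi(X_1,X_2)$. We can arrange that the branch of $C$ is given by $X_1=t^e$ and $X_2=\xi(t)$, with $\ord\xi>e\ge1$. Put
$$
\epsilon=et^{e-1},\qquad \kappa=\frac{d}{dt}\bigl(\dot\xi/\epsilon\bigr).
$$
Both are holomorphic. Parametrize $T_{p(t)}$ by
$$
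p(t)+(U_1,\,U_2,\,\phi_1U_1+\phi_2U_2),\qquad U_1=u,\quad U_2=v+u\,\dot\xi/\epsilon,
$$
where $\phi_1,\phi_2$ are the partial derivatives of $\phi$ at $p(t)$. Let $F$ be the restriction of $f$ to this plane. Let $G=1+\mu_1u+\mu_2v+\cdots$ be the restriction of $\partial f/\partial X_3$, divided by its value at $p(t)$. These are polynomials in $u,v$ with holomorphic coefficients. By the chain rule,
$$
\dot F=\epsilon F_u+\kappa uF_v+\Lambda G,
$$
where $\Lambda$ is a linear form in $u,v$. Comparing linear terms, we see that $\Lambda=-\epsilon\,\partial_uF_2$.

Let $\alpha$ be the coefficient of $u^2$ in $F_2$. Then $\mathfrak q=\epsilon^2\alpha\,dt^2$, so $\alpha\not\equiv0$. Write
$$
F_2=\alpha z^2+\theta v^2,\qquad z=u+sv,
$$
with $s,\theta$ meromorphic, and put $\omega=\kappa s$ and $\nu=-\dot s-\omega s$. From now on, we regard $F$ as a function of $t,z,v$. The equation becomes
\begin{equation}
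\label{eqn:ode}
\dot F=(\epsilon+\omega z+\nu v)F_z+(\kappa z-\omega v)F_v-2\epsilon\alpha zG.
\end{equation}

By assumption, $F$ has the shape of Lemma~\ref{lemm:parity}, with meromorphic coefficients, and $\rho=\res(\epsilon\lambda_1\,dt)$. Using $F_3=4\lambda F_2$, we compare the coefficients of $z^2$ and $zv$ in \eqref{eqn:ode}:
\begin{align}
\dot\alpha/\alpha&=12\epsilon\lambda_1+2\omega-2\epsilon\mu_1,\label{eqn:zz}\\
4\epsilon\lambda_2&=-\nu-\kappa\theta/\alpha+\epsilon(\mu_2-s\mu_1).\label{eqn:zv}
\end{align}
No line on $S$ passes through a general point of $C$. Hence we can write $F|_{z=0}=Av^m+O(v^{m+1})$, with $A\not\equiv0$. Restricting \eqref{eqn:ode} to $z=0$, we get
$$
(\epsilon+\nu v)F_z=(\dot A+m\omega A)v^m+O(v^{m+1}).
$$
By Lemma~\ref{lemm:parity},
\begin{equation}
\label{eqn:A}
\dot A/A=(6-m)\epsilon\lambda_1-m\omega.
\end{equation}

Equations \eqref{eqn:zz} and \eqref{eqn:A} can be solved for $\epsilon\lambda_1$ and $\omega$. So both functions have at most simple poles, with rational residues. Put $n=-\res(\omega\,dt)$ and $N=\ord\alpha+2e=\ord\mathfrak q+2$. Taking residues, we obtain
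\begin{equation}
\label{eqn:res}
6\rho=\tfrac12N-e+n,\qquad \ord A=(6-m)\rho+mn.
\end{equation}

\smallskip
\noindent{\em Step 3: the local inequality.}
If $n\le0$, then $6\rho\le\frac12(N-2)$, and \eqref{eqn:local} holds. Assume that $n>0$. Then $s$ has a pole of order $j=1+\ord\kappa\ge1$. The leading term of $\nu$ is that of $(j+n)s/t$, so $\nu$ has a pole of order exactly $j+1$. Put $l=e+j$. We claim that
\begin{equation}
\label{eqn:claim}
(6-r)\rho+r(n+l)\le N\qquad\text{for some } r\in\{2,4,6\}.
\end{equation}
Granting this, we eliminate $n$ by \eqref{eqn:res} and use $e+l\ge3$ to get
$$
(6+5r)\rho\le\bigl(1+\tfrac r2\bigr)N-r(e+l)\le\bigl(1+\tfrac r2\bigr)(N-2).
$$
Since $(6+3r)/(6+5r)\le\frac34$, this gives \eqref{eqn:local}.

It remains to prove \eqref{eqn:claim}. If $\ord\theta+2l\le N$, then $m=2$ and $A=\theta$, so the claim holds with $r=2$, by \eqref{eqn:res}. Otherwise $\ord(\kappa\theta/\alpha)\ge-j-1$, and \eqref{eqn:zv} gives $\ord\lambda_2\ge-l$. We also have $\ord\lambda_1\ge-e$. Substitute $z=t^e\bar z$ and $v=t^l\bar v$, and write
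$$
F=t^{N_0}\bigl(\Phi(\bar z,\bar v)+O(t)\bigr),\qquad\Phi\ne0.
$$
The term $\alpha z^2$ shows that $N_0\le N$.

As $t\to0$, the form $\lambda$ has a limit, in which the coefficient of $\bar z$ is $\rho/e$. The forms
$$
H_2=F_2,\qquad H_4=F_4-6\lambda^2F_2,\qquad H_6=F_6-\lambda^2H_4-\lambda^4F_2
$$
are all $O(t^{N_0})$. Thus $\Phi$ has the shape of Lemma~\ref{lemm:parity}. Moreover, $G\to1$, because $u=z-sv$ and $v$ tend to $0$. The leading terms in \eqref{eqn:ode} now give
\begin{equation}
\label{eqn:limit}
N_0\Phi=\bigl(e+(e-n)\bar z+\bar\nu\bar v\bigr)\Phi_{\bar z}
+\bigl(\bar\kappa\bar z+(n+l)\bar v\bigr)\Phi_{\bar v}-c\bar z.
\end{equation}
Here $\bar\nu=\lim t^{j+1}\nu$ is nonzero, $\bar\kappa=\lim t^{1-j}\kappa$, and $c$ is a constant.

Suppose that $\Phi=\bar z^i\Psi(\bar v)+O(\bar z^{i+1})$, with $i\ge1$ and $\Psi$ a nonzero polynomial. The coefficient of $\bar z^{i-1}$ in \eqref{eqn:limit} shows that $(e+\bar\nu\bar v)\Psi$ is constant, which is absurd. So $\Phi(0,\bar v)$ is nonzero, say of order $r$. Restricting \eqref{eqn:limit} to $\bar z=0$ and applying Lemma~\ref{lemm:parity}, we find that $r\in\{2,4,6\}$ and
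$$
N_0=(6-r)\rho+r(n+l).
$$
This proves \eqref{eqn:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (a)} for $d\ge2$]
By Propositions~\ref{prop:sym} and \ref{prop:line}, the class $P_+-P_-$ has infinite order. Curves of genus at most one have potentially dense rational points. By Lemma~\ref{lemm:prop}, it is therefore enough to show that $M$ is birational over $\bar k$ to the product of such a curve with $\bP^1$.

If $C$ is not parabolic, then the generic fiber of $M\to\tilde C$ is a smooth conic, and Tsen's theorem applies, as in \cite{CT}.

If $C$ is parabolic, then $F_2=cz^2$, where $z$ is a linear form over $\bar k(C)$ and $c\in\bar k(C)^\times$. So $M$ is birational to $C'\times\bP^1$, where $C'$ is the smooth curve with function field $\bar k(C)(\sqrt c)$. The map $C'\to\tilde C$ can be branched only over flat points. If it has at most $4-4g$ branch points, then $C'$ has genus at most one.

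Finally, a conic $C$ contains at most four flat points. Indeed, let $\Pi$ be its plane, and write $S\cap\Pi=C+C_4$, where $C\not\subset C_4$. At a flat point $p\in C$ the section $\mathfrak q$ vanishes, so $T_p=\Pi$. Then $C+C_4$ has multiplicity at least $3$ at $p$, so $C_4$ is singular at $p$. The bound follows from $C\cdot C_4=8$.
\end{proof}

\section{Pentagons}
\label{sect:pentagons}

In this section, $C$ is the line $L=\{x_1=x_2=0\}$, and $\zeta$ is a primitive fifth root of unity. We have
$$
f\equiv x_1g_1(x_3,x_4)+x_2g_2(x_3,x_4)\mod (x_1,x_2)^2.
$$
The quintics $g_1,g_2$ are coprime, since $S$ is smooth. Their pencil is cut on $L$ by the quintic curves residual to $L$ in plane sections of $S$.

\begin{prop}
\label{prop:dih}
The curve $D_p$ is symmetric for general $p\in L$ if and only if $L$ is dihedral.
\end{prop}

\begin{proof}
Assume that $D_p$ is symmetric for general $p$. Let $\Pi\supset L$ be a general plane, and write $S\cap\Pi=L+Q$. The set $Z=L\cap Q$ consists of five distinct points $p_0,\dots,p_4$, and $Q$ is smooth by Lemma~\ref{lemm:sing}(i). Each $p_i$ gives an involution $\sigma_i$ of $\Pi$ that preserves $L$ and $Q$.

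The involution $\sigma_i$ has two fixed points on $L$, one of which is $p_i$. As $|Z|$ is odd, it fixes no other point of $Z$. Hence, for the group $\Gamma$ generated by all $\sigma_i$, the orbit of $p_i$ has odd length, and any other orbit in $Z$ has even length. This holds for every $i$, so $\Gamma$ is transitive on $Z$. Its image in $\operatorname{Aut}(L)$ then contains an element of order $5$, so $Z$ is projectively a regular pentagon.

Thus a general member of the pencil $\langle g_1,g_2\rangle$ is a sum of two fifth powers. So every member lies on a secant or a tangent line of the rational normal quintic curve, and has root multiplicities $(1,1,1,1,1)$, $(4,1)$ or $(5)$. The total ramification of the pencil is $8$, and the only way to write $8$ as a sum of threes and fours is $4+4$. We may therefore assume that $g_1=x_3^5$ and $g_2=x_4^5$.

On $\Pi=\{x_1=s^5x_2\}$, take the affine coordinates
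\begin{equation}
\label{eqn:coord}
x=sx_3/x_2,\qquad y=x_4/x_2.
\end{equation}
The equation of $Q$ has leading form $x^5+y^5$, and we may take $p_i=[1:-\zeta^i]$. The group $\Gamma$ embeds into $\operatorname{Aut}(Q)$, so it is finite. It acts on $\Pi\setminus L$ by affine maps, so it has a fixed point, which we move to the origin. Then $\sigma_i$ is a linear reflection with $(-1)$-eigenvector $(1,-\zeta^i)$. It induces on $L$ the unique involution that preserves $Z$ and fixes $p_i$. Hence
$$
\sigma_i(x,y)=(\zeta^{-i}y,\ \zeta^ix).
$$
These maps fix $x^5+y^5$, so they fix the equation of $Q$. That equation is thus a polynomial in $xy$ and $x^5+y^5$.

In the original coordinates, this means that for general $(x_1,x_2)$ we have
\begin{multline*}
f=x_1(x_3-\xi)^5+x_2(x_4-\eta)^5\\
+a(x_3-\xi)^2(x_4-\eta)^2+b(x_3-\xi)(x_4-\eta)+c,
\end{multline*}
where $\xi,\eta,a,b,c$ depend on $(x_1,x_2)$. The coefficients of $x_3^4$ and $x_3^3$ show that $x_1\xi$ and $x_1\xi^2$ are forms in $x_1,x_2$, of degrees $2$ and $3$. So $x_1$ divides $(x_1\xi)^2$, and $\xi$ is a linear form. The same holds for $\eta$. Replacing $x_3-\xi$ by $x_3$ and $x_4-\eta$ by $x_4$, we arrive at \eqref{eqn:dih}.

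Conversely, for \eqref{eqn:dih}, the required involutions are the $\sigma_i$ above.
\end{proof}

This completes the proof of Theorem~\ref{thm:torsion}.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (b)}]
Over $k(L)$, the form $F_2$ is nondegenerate and has a rational root, namely the direction of $L$. So the conic $w^2=F_2$ has a rational point, and $M$ is rational over $k$. Now apply Theorem~\ref{thm:torsion} and Lemma~\ref{lemm:prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (a)} for lines]
We are free to extend $k$. By (b), we may assume that every line on $S$ is dihedral, and that $f$ is given by \eqref{eqn:dih}. In the coordinates \eqref{eqn:coord}, the threefold $W$ is birational to
$$
w^2=x^5+y^5+ax^2y^2+bxy+c,
$$
where
$$
a=s^{-2}a_2(s^5,1),\qquad b=s^{-1}b_4(s^5,1),\qquad c=c_6(s^5,1).
$$
The map to $B$ is given by $(s,x+y)$, that is, by projection from $p_0$. We construct a new multisection from another vertex of the pentagon. Put $\sigma=\zeta x+\zeta^{-1}y$ and $\delta=\zeta x-\zeta^{-1}y$. Then $xy=(\sigma^2-\delta^2)/4$, and
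\begin{equation}
\label{eqn:W}
w^2=(5\sigma+a)(xy)^2+(b-5\sigma^3)\,xy+\sigma^5+c.
\end{equation}
Let $M'\subset W$ be the surface $\{5\sigma+a=0\}$. It is given by
$$
w^2=A_0-\tfrac14A_1\delta^2,\qquad
A_0=c+\frac{a^2b}{100}+\frac{a^5}{12500},\quad A_1=b+\frac{a^3}{25}.
$$

We claim that $A_0$ and $A_1$ are nonzero functions of $s$. Let $a_0,b_0,c_0$ be the values of $a_2,b_4,c_6$ at $(0,1)$. If $a_0\ne0$, then $A_0$ and $A_1$ have poles of orders $10$ and $6$ at $s=0$. If $a_0=0$, then $A_0=c_0+O(s)$ and $A_1=b_0/s+O(1)$, so it is enough to show that $b_0c_0\ne0$. In this case, the section of $S$ by the plane $\{x_1=0\}$ is
$$
x_2\,(x_4^5+b_0x_2^3x_3x_4+c_0x_2^5)=0.
$$
It is reduced, so $b_0$ and $c_0$ are not both zero.
\begin{itemize}
\item If $c_0=0$, then this section contains the line $L'=\{x_1=x_4=0\}$. The residual quintic cuts on $L'$ the divisor of $x_2^4x_3$. On a dihedral line, every such divisor is reduced or supported at one point. So $L'$ is not dihedral, a contradiction.
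\item If $b_0=0$, then the section consists of six concurrent lines. Each of them is dihedral, so by \eqref{eqn:dih} it is preserved by an automorphism of $S$ that acts on the plane with eigenvalues $1,\zeta,\zeta^{-1}$. This automorphism acts nontrivially on the pencil of lines through the common point, so it permutes the other five lines cyclically. We obtain a finite subgroup of $\mathrm{PGL}_2$ with several subgroups of order $5$, which must be icosahedral. But the icosahedral group has no orbit of length less than $12$ on $\bP^1$, a contradiction.
\end{itemize}
This proves the claim. By Tsen's theorem, $M'$ is geometrically rational. On $M'$, the function $x+y$ is a nonconstant linear function of $\delta$, so $M'\to B$ is a double cover. Let $P\colon M'\to W$ be the inclusion, and let $P'$ be its composite with $w\mapsto-w$. By Lemma~\ref{lemm:prop}, it remains to see that $P-P'$ has infinite order.

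Fix a general $s$, and let $Y\to\bP^1$ be the corresponding genus one K3 surface, as in the proof of Proposition~\ref{prop:sym}. Put $r=1/\delta$ and $w'=w/\delta^2$. Then \eqref{eqn:W} takes the form
$$
w'^2=\tfrac1{16}(5\sigma+a)+O(r^2).
$$
Near $r=0$, this is a chart of $Y$ along the exceptional curve over the vertex $\sigma=0$ of the pentagon. In this chart, $M'$ cuts out the curve
$$
5\sigma+a=0,\qquad w'^2=r^2\bigl(A_0r^2-\tfrac14A_1\bigr).
$$
It has two smooth branches through the point $r=w'=0$. On each branch, $1/(x+y)$ is a local parameter. So the branches are two distinct local sections of $Y\to\bP^1$ that meet, and they represent $P$ and $P'$. In characteristic zero, multiplication by a nonzero integer is \'etale on the N\'eron model, so a nonzero torsion section cannot meet the zero section. Hence $P-P'$ has infinite order.
\end{proof}

\begin{rema}
\label{rema:open}
Three questions are not settled here.
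\begin{itemize}
\item A very general sextic surface contains no curve of geometric genus at most one \cite{Xu}. So Theorem~\ref{thm:main} does not apply to a very general $X$, for which Conjecture~\ref{conj:main} remains open.
\item The only curves of genus at most one that Theorem~\ref{thm:main} omits are parabolic curves of degree at least $3$ passing through too many flat points. Theorem~\ref{thm:torsion} still holds for them, but the double cover $C'$ might have genus at least two. We do not know whether this happens on a smooth sextic.
\item For a dihedral line defined over $k$, we do not know whether $X(k)$ is always dense.
\end{itemize}
\end{rema}

\end{document}
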